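\documentclass[11pt,a4paper]{amsart}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{KPC}{Kneser--Poulsen Conjecture and its Dual}
\newtheorem*{LL}{Leapfrog Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\title[The leapfrog lemma in hyperbolic space]{The Leapfrog Lemma and the Kneser--Poulsen Inequalities in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every contraction of a finite Euclidean or spherical configuration can be carried out by a continuous contracting motion in a space of higher dimension. We show that this leapfrog lemma is false in hyperbolic geometry: nine points of the hyperbolic plane admit a contraction that cannot be made continuous in a hyperbolic space of any dimension. We also show that the lemma is true for at most five points. This gives the Kneser--Poulsen inequalities for the union and for the intersection of at most five balls of arbitrary radii, under arbitrary contractions, in every hyperbolic space of dimension at least three.
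\end{abstract}

\maketitle

\section{Introduction}
Let $\mathbf p=(p_1,\dots,p_k)$ and $\mathbf q=(q_1,\dots,q_k)$ be configurations of points in metric spaces. We call $\mathbf q$ a \emph{contraction} of $\mathbf p$ if $d(q_i,q_j)\leq d(p_i,p_j)$ for all $i,j$. A configuration $\mathbf z$ lies \emph{between} $\mathbf p$ and $\mathbf q$ if $\mathbf z$ is a contraction of $\mathbf p$ and $\mathbf q$ is a contraction of $\mathbf z$. A \emph{continuous contraction} is a continuous motion of the points during which every distance is a non-increasing function of time. We do not distinguish between congruent configurations.

The following problem goes back to E.~T.~Poulsen \cite{Poulsen} and M.~Kneser \cite{Kneser}, who posed it for unions of congruent Euclidean balls. Here $B(p,r)$ is the closed ball with center $p$ and radius $r$.

\begin{KPC}
Let $\mathbf q$ be a contraction of $\mathbf p$ in $\mathbb E^n$, $\mathbb S^n$ or $\mathbb H^n$. Then, for all radii $r_1,\dots,r_k$,
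\begin{align}
\vol_n\Big(\bigcup_{i=1}^kB(p_i,r_i)\Big)&\geq \vol_n\Big(\bigcup_{i=1}^kB(q_i,r_i)\Big),\label{union}\\
\vol_n\Big(\bigcap_{i=1}^kB(p_i,r_i)\Big)&\leq \vol_n\Big(\bigcap_{i=1}^kB(q_i,r_i)\Big).\label{intersection}
\end{align}
\end{KPC}

B.~Csik\'os \cite{CsikosFlowers} proved both inequalities in all three geometries for piecewise analytic continuous contractions. The motion may even use two additional dimensions, as was shown by K.~Bezdek and R.~Connelly \cite{BC} in the Euclidean case and by B.~Csik\'os \cite{CsikosSchlafli} in the other two. The standard passage from continuous to arbitrary contractions is the following fact, see R.~Alexander \cite{Alexander} and \cite{BC}.

\begin{LL}
Every contraction of a finite configuration in a Euclidean space, or in a sphere, can be realized by a continuous contraction in a Euclidean space, respectively a sphere, of sufficiently high dimension.
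\end{LL}

One simply interpolates the two Gram matrices linearly. This lemma underlies the proof in \cite{BC} of \eqref{union} and \eqref{intersection} in $\mathbb E^2$ and for $k\leq n+3$ balls in $\mathbb E^n$, which extends a theorem of M.~Gromov \cite{Gromov} on $n+1$ balls. The same interpolation is the starting point of the recent extensions to $n+4$ balls by P.~Wu and Q.~Peng \cite{WP}, and to $n+5$ balls by A.~Arman, A.~Bondarenko, A.~Prymak and D.~Radchenko \cite{ABPR}.

Gram matrices of hyperbolic configurations do not form a convex set, so this proof of the lemma breaks down in $\mathbb H^n$. As far as we know, it has remained open whether the lemma itself holds there; see the survey \cite{CsikosSurvey} for its role in the subject. A positive answer would open the way to hyperbolic versions of the above theorems. In the hyperbolic plane the difficulty can be avoided by means of central sets. In this way I.~Gorbovickis \cite{Gorbovickis} obtained \eqref{union} when the initial union is simply connected, and B.~Csik\'os and M.~Horv\'ath \cite{CH} obtained \eqref{intersection}, together with an inequality for the perimeter of the convex hull. Their inductions run along a tree, and are specific to dimension two.

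Our first theorem shows that the answer is negative.

\begin{thm}\label{thm:nine}
There are a configuration $\mathbf p$ of nine points in $\mathbb H^2$ and a contraction $\mathbf q$ of it in $\mathbb H^2$, not congruent to $\mathbf p$, such that every configuration between $\mathbf p$ and $\mathbf q$, in a hyperbolic space of any dimension, is congruent to $\mathbf p$ or to $\mathbf q$. In particular, no continuous contraction leads from $\mathbf p$ to $\mathbf q$ in any $\mathbb H^N$. The diameter of $\mathbf p$ can be chosen arbitrarily small.
\end{thm}

The failure of the lemma is stable under perturbation. It occurs even between two non-degenerate simplices of $\mathbb H^8$, that is, in the setting of Gromov's theorem (Corollary \ref{cor:open}). For few points, however, there is no obstruction, although the motion need not be the linear one.

\begin{thm}\label{thm:five}
Every contraction of at most five points of a hyperbolic space can be realized by a continuous contraction in $\mathbb H^4$.
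\end{thm}

\begin{thm}\label{thm:KP}
Let $n\geq 3$ and $k\leq 5$. Then \eqref{union} and \eqref{intersection} hold in $\mathbb H^n$ for every contraction and all radii.
\end{thm}

In particular, Gromov's theorem on $n+1$ balls and its analogue for unions are valid in $\mathbb H^3$ and $\mathbb H^4$. These results fall well short of settling the conjecture. Theorem \ref{thm:nine} refutes the leapfrog lemma, not the volume inequalities, and we do not know whether the lemma holds for six, seven or eight points.

Theorem \ref{thm:nine} is proved in Section \ref{sec:2}. The configuration is the hyperbolic version of the simplex with flaps, by which M.~Belk and R.~Connelly \cite{Belk} showed that a contraction in $\mathbb E^n$ may need $2n$ dimensions to become continuous. The new observation is that in the hyperbolic case one of the additional dimensions would have to be timelike. Section \ref{sec:3} contains the proofs of Theorems \ref{thm:five} and \ref{thm:KP}.

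\section{A contraction with no intermediate configuration}\label{sec:2}

We work in the hyperboloid model. Let $\mathbb R^{N,1}$ carry the form $\ip xy=-x_0y_0+x_1y_1+\dots+x_Ny_N$. Then
\[
\mathbb H^N=\{x:\ip xx=-1,\ x_0>0\},\qquad \cosh d(x,y)=-\ip xy .
\]
A configuration is determined up to congruence by its Gram matrix $P=(\ip{p_i}{p_j})$. Thus $\mathbf q$ is a contraction of $\mathbf p$ if and only if the Gram matrices satisfy $P\leq Q$. All inequalities between matrices are meant entrywise.

\begin{lem}\label{lem:gram}
Let $G$ be a symmetric $k\times k$ matrix with negative entries and with all diagonal entries equal to $-1$. Then $G$ is the Gram matrix of a hyperbolic configuration if and only if it has exactly one negative eigenvalue. The configuration can be chosen in $\mathbb H^{k-1}$ so that it depends continuously on $G$, and smoothly along every smooth path of such matrices of constant rank.
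\end{lem}
\begin{proof}
A Gram matrix of vectors of $\mathbb R^{N,1}$ has at most one negative eigenvalue, and $G$ has at least one. Conversely, if there is exactly one, then the Schur complement $S=(G_{ij}+G_{i1}G_{j1})_{i,j\geq2}$ of $G_{11}$ is positive semidefinite. Let $s_2,\dots,s_k$ be the columns of $\sqrt S$, and put $s_1=0$. The points $(-G_{i1},s_i)$ belong to $\mathbb H^{k-1}$ and have Gram matrix $G$. The positive semidefinite square root is continuous, and it is smooth on matrices of a fixed rank.
\end{proof}

In particular, the Gram matrices of the configurations between $\mathbf p$ and $\mathbf q$ form a compact set, which we denote by $[P,Q]$. We write $\Sigma(G)$ for the sum of the entries of $G$.

\begin{proof}[Proof of Theorem \ref{thm:nine}]
Let $y_1,y_2,y_3$ be the vertices of an equilateral triangle in $\mathbb H^2$, with angles $\alpha<\pi/3$. Let $\nu_j\in\mathbb R^{2,1}$ be the outer unit normal of the side opposite to $y_j$, and put $g_{jl}=\ip{\nu_j}{\nu_l}$. Then
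\[
\ip{\nu_j}{y_i}=0\quad(i\neq j),\qquad \ip{\nu_j}{y_j}<0,\qquad g_{jl}=-\cos\alpha\quad(j\neq l).
\]
The negative curvature enters through the inequality
\begin{equation}\label{timelike}
\sum_{j,l=1}^3g_{jl}=3-6\cos\alpha<0 .
\end{equation}

Fix $a>0$, and let $C=\cosh a$, $S=\sinh a$. Both configurations contain $y_1,y_2,y_3$. Their other six points are
\[
p_{ij}=Cy_i+S\nu_j\qquad\text{and}\qquad q_{ij}=Cy_i-S\nu_j\qquad(i\neq j),
\]
respectively. So each side of the triangle carries a quadrangular flap of height $a$, which points outwards in $\mathbf p$ and inwards in $\mathbf q$. Both the triangle and $a$ may be as small as we wish. We have
\begin{align}
\ip{q_{ij}}{y_m}-\ip{p_{ij}}{y_m}&=-2S\ip{\nu_j}{y_m}\geq0,\label{diff1}\\
\ip{q_{ij}}{q_{ml}}-\ip{p_{ij}}{p_{ml}}&=-2CS\big(\ip{y_i}{\nu_l}+\ip{y_m}{\nu_j}\big)\geq0.\label{diff2}
\end{align}
Hence $\mathbf q$ is a contraction of $\mathbf p$. They are not congruent, as \eqref{diff1} is strict for $m=j$.

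Let $\mathbf z$ be a configuration between them in $\mathbb H^N$, where we may assume $N\geq2$. Every inner product on which $\mathbf p$ and $\mathbf q$ agree has the same value for $\mathbf z$. After an isometry, the first three points of $\mathbf z$ are therefore $y_1,y_2,y_3\in\mathbb R^{2,1}\subseteq\mathbb R^{N,1}$. Write its other points as $z_{ij}=Cy_i+Sn_{ij}$.

Let $\{i,j,l\}=\{1,2,3\}$. By \eqref{diff1} and \eqref{diff2}, the points $y_i,y_l,z_{ij},z_{lj}$ have the same Gram matrix as $y_i,y_l,p_{ij},p_{lj}$. Thus $n_{ij}$ and $n_{lj}$ are unit vectors orthogonal to $y_i$ and $y_l$, and $\ip{n_{ij}}{n_{lj}}=1$. The form is positive definite on $y_i^\perp$, so these two vectors coincide. Their common value can be written as
\[
n_j=c_j\nu_j+w_j,\qquad c_j^2+|w_j|^2=1,
\]
where $w_j$ lies in the Euclidean space $(\mathbb R^{2,1})^\perp$. Equality also holds in \eqref{diff2} for the pair $p_{ij},p_{il}$. This gives $\ip{n_j}{n_l}=g_{jl}$, and we conclude that
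\begin{equation}\label{stein}
\ip{w_j}{w_l}=(1-c_jc_l)\,g_{jl}\qquad\text{for all }1\leq j,l\leq3 .
\end{equation}

Suppose that $|c_j|<1$ for every $j$. Dividing \eqref{stein} by $1-c_jc_l$ and expanding in a geometric series, we get
\[
\sum_{j,l=1}^3g_{jl}=\sum_{m=0}^\infty\Big|\sum_{j=1}^3c_j^{\,m}w_j\Big|^2\geq0,
\]
contrary to \eqref{timelike}. Hence $c_j=\pm1$ and $w_j=0$ for some $j$. Since no $g_{jl}$ vanishes, \eqref{stein} now forces $c_l=c_j$, and so $w_l=0$, for all $l$. This means that $\mathbf z=\mathbf p$ or $\mathbf z=\mathbf q$.
\end{proof}

\begin{cor}\label{cor:open}
If the Gram matrices of a nine-point configuration and of a contraction of it are sufficiently close to those in Theorem \ref{thm:nine}, then this contraction cannot be made continuous in any $\mathbb H^N$. In particular, there are two non-degenerate simplices in $\mathbb H^8$ such that every edge of the second is strictly shorter than the corresponding edge of the first, but no continuous contraction leads from the first to the second.
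\end{cor}
\begin{proof}
Assume that $P_m\to P$ and $Q_m\to Q$, and that each pair $P_m\leq Q_m$ is joined by a continuous contraction. On this motion there is a Gram matrix $G_m$ with $2\Sigma(G_m)=\Sigma(P_m)+\Sigma(Q_m)$. By Lemma \ref{lem:gram}, any accumulation point of $(G_m)$ is an element of $[P,Q]$. It differs from both $P$ and $Q$, which is impossible.

For small $\varepsilon>0$, the matrices $(1+2\varepsilon)P+2\varepsilon I$ and $(1+\varepsilon)Q+\varepsilon I$ have diagonal entries $-1$, one negative eigenvalue and eight positive ones. They are therefore Gram matrices of non-degenerate simplices in $\mathbb H^8$. Off the diagonal, the first matrix is strictly smaller than the second.
\end{proof}

\section{Contractions of at most five balls}\label{sec:3}

Let $\mathbf q$ be a contraction of $\mathbf p$, not congruent to it, and put $\Omega=(\omega_{ij})=Q-P\geq0$. We call the pair $ij$ \emph{shortened} if $\omega_{ij}>0$. Instead of constructing a motion all the way from $\mathbf p$ to $\mathbf q$, we show that one can always get started.

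\begin{defin}
We say that $\mathbf p$ \emph{can be moved towards} $\mathbf q$ if there is a continuous contraction $\mathbf z(t)$, $0\leq t\leq t_0$, in $\mathbb H^{k-1}$, smooth for $0<t<t_0$, such that $\mathbf z(0)$ is congruent to $\mathbf p$, while $\mathbf z(t_0)$ lies between $\mathbf p$ and $\mathbf q$ and is not congruent to $\mathbf p$.
\end{defin}

The linear span of a hyperbolic configuration contains a timelike vector, so the form is non-degenerate on it. Consequently,
\[
\Lambda=\ker P=\Big\{\lambda\in\mathbb R^k:\sum_i\lambda_ip_i=0\Big\}.
\]
Every non-zero $\lambda\in\Lambda$ has coordinates of both signs. Writing $q(\lambda)=\sum_i\lambda_iq_i$, we have
\begin{equation}\label{omega}
(\Omega\lambda)_i=\ip{q(\lambda)}{q_i},\qquad \lambda^{T}\Omega\lambda=\ip{q(\lambda)}{q(\lambda)}\qquad(\lambda\in\Lambda).
\end{equation}

\begin{lem}\label{lem:direction}
Let $X\geq0$ be a non-zero symmetric matrix whose non-zero entries occur only at shortened pairs. Assume that $\lambda^TX\lambda>0$ for every $\lambda\in\Lambda$ with $X\lambda\neq0$. Then $\mathbf p$ can be moved towards $\mathbf q$.
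\end{lem}
\begin{proof}
For small $t>0$ we have $P\leq P+tX\leq Q$. Decompose $\mathbb R^k$ as $\Lambda_0\oplus\Lambda_1\oplus\Lambda^\perp$, where $\Lambda_0=\Lambda\cap\ker X$ and $\Lambda_0\oplus\Lambda_1=\Lambda$. The subspace $\Lambda_0$ lies in the kernel of $P+tX$. On $\Lambda_1$ this form equals $tX$, which is positive definite. The Schur complement of this block, a form on $\Lambda^\perp$, is $P+O(t)$. For small $t$ it is non-degenerate and has one negative eigenvalue. Hence, for small $t>0$, the matrix $P+tX$ has constant rank and exactly one negative eigenvalue, and Lemma \ref{lem:gram} provides the motion.
\end{proof}

The next lemma is the main step. It holds for any number of points.

\begin{lem}\label{lem:corank}
If $\dim\Lambda\leq2$, then $\mathbf p$ can be moved towards $\mathbf q$.
\end{lem}
\begin{proof}
We construct a matrix $X$ as in Lemma \ref{lem:direction}. Call a vector $v$ \emph{causal} if $v\neq0$ and $\ip vv\leq0$. If no $q(\lambda)$ with $\lambda\in\Lambda$ is causal, then $X=\Omega$ works by \eqref{omega}. So assume that $q(\mu)$ is causal for some $\mu\in\Lambda$. The inner products of a causal vector with the points of hyperbolic space are non-zero and all have the same sign. Changing the sign of $\mu$ if necessary, we obtain
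\begin{equation}\label{positive}
\sum_j\omega_{ij}\mu_j>0\qquad\text{for every }i .
\end{equation}
Applying this to an index $i$ with $\mu_i>0$, we see the following.
\begin{equation}\label{pair}
\text{If $\mu\in\Lambda$ and $q(\mu)$ is causal, then $\mu_i\mu_j>0$ for some shortened pair $ij$.}
\end{equation}
When $\dim\Lambda=1$, take $X_{ij}=X_{ji}=1$ for such a pair, and let all other entries vanish.

Now let $\dim\Lambda=2$. Consider the convex cone of quadratic forms on $\Lambda$ generated by the forms $\lambda\mapsto\lambda_i\lambda_j$, where $ij$ is shortened. If it contains a positive definite form, we are done. Otherwise, separate it from the open cone of positive definite forms. This yields $\xi,\eta\in\Lambda$, not both zero, such that
\begin{equation}\label{obtuse}
\xi_i\xi_j+\eta_i\eta_j\leq0\qquad\text{for every shortened pair }ij .
\end{equation}
Multiplying by $\omega_{ij}$ and summing, we get
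\begin{equation}\label{trace}
\ip{q(\xi)}{q(\xi)}+\ip{q(\eta)}{q(\eta)}\leq0 .
\end{equation}
Neither inequality changes when an orthogonal $2\times2$ matrix is applied to the pair $(\xi,\eta)$.

\smallskip
\emph{Case 1: $\xi$ and $\eta$ are linearly dependent.} We may assume that $\eta=0$. By \eqref{pair} and \eqref{obtuse}, the vector $q(\xi)$ is not causal, so \eqref{trace} gives $q(\xi)=0$. Hence $\Omega\xi=0$, and $\xi,\mu$ is a basis of $\Lambda$. All the terms of the vanishing sum $\sum\omega_{ij}\xi_i\xi_j$ are non-positive, so $\xi_i\xi_j=0$ for every shortened pair.

Choose $i$ with $\xi_i\neq0$. By \eqref{positive}, there is an index $m$ such that $im$ is shortened and $\mu_m>0$. Then $\xi_m=0$. Let $X$ agree with $\Omega$ in the $m$th row and in the $m$th column, and vanish elsewhere. We have
\[
(X\xi)_m=(\Omega\xi)_m=0,\qquad (X\xi)_j=\omega_{jm}\xi_m=0\quad(j\neq m),\qquad \mu^TX\mu=2\mu_m(\Omega\mu)_m>0 .
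\]
Thus $X$ has the required property.

\smallskip
\emph{Case 2: $\xi,\eta$ is a basis of $\Lambda$.} We show that this is impossible. After a rotation of the basis, $\ip{q(\xi)}{q(\eta)}=0$. If one of these two vectors is timelike, let it be $q(\xi)$. Then, by \eqref{trace}, the vectors $q(\xi)\pm q(\eta)$ are causal. They have the same time orientation, because both have negative inner product with $q(\xi)$. If neither vector is timelike, then both are isotropic by \eqref{trace}, and being orthogonal, they are linearly dependent. After another rotation $q(\eta)=0$, and $q(\xi)\neq0$ since $q(\mu)\neq0$. So again $q(\xi)\pm q(\eta)$ are causal with the same time orientation.

Introduce the vectors
\[
u_i=(\xi_i,\eta_i),\qquad W_i=\sum_j\omega_{ij}u_j=\big(\ip{q(\xi)}{q_i},\ip{q(\eta)}{q_i}\big)
\]
of the Euclidean plane. After replacing $\xi$ by $-\xi$ if necessary, the preceding paragraph says that every $W_i$ lies in the open sector $D=\{(x,y):|y|<x\}$. By \eqref{obtuse} we have $u_i\cdot W_i\leq0$, so no non-zero $u_i$ belongs to the closure of $D$.

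Among the non-zero vectors $u_j$, let $u_i$ make the smallest angle $\beta$ with the positive $x$-axis. As $\xi$ has a positive coordinate, $\pi/4<\beta<\pi/2$. Changing the sign of $\eta$ if necessary, we may assume that $u_i$ has argument $\beta$. If $ij$ is shortened and $u_j\neq0$, then the choice of $i$ and \eqref{obtuse} show that the argument of $u_j$ lies in
\[
[\beta+\pi/2,\;2\pi-\beta].
\]
This interval is shorter than $\pi$, so it determines a convex sector, which must contain $W_i$. But this sector is disjoint from $D$, a contradiction.
\end{proof}

\begin{lem}\label{lem:start}
If $k\leq5$, then $\mathbf p$ can be moved towards $\mathbf q$.
\end{lem}
\begin{proof}
If the points $p_i$ are not collinear, then $\dim\Lambda\leq k-3\leq2$, and Lemma \ref{lem:corank} applies. Suppose that they lie on a line. Coincident points of $\mathbf p$ coincide also in $\mathbf q$ and can be moved together. We may therefore assume that the points are distinct and numbered in their order along the line.

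By the triangle inequality, if $ab$ is shortened and $i\leq a<b\leq j$, then $ij$ is shortened too. If a pair of consecutive indices $m,m+1$ is shortened, translate $p_{m+1},\dots,p_k$ slightly towards $p_m$. Otherwise the polygonal path $q_1\dots q_k$ has the same side lengths as $p_1\dots p_k$, so it must bend at some vertex $q_m$, and the pair $m-1,m+1$ is shortened. In this case rotate $p_{m+1},\dots,p_k$ slightly about $p_m$ in a plane. Both motions are continuous contractions which change the distances of shortened pairs only.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
Take a maximal totally ordered subset $\mathcal C$ of $[P,Q]$. It contains $P$ and $Q$. It is compact, because its closure is also totally ordered. The function $\Sigma$ is continuous and strictly increasing on $\mathcal C$. If $\Sigma(\mathcal C)$ were not an interval, there would be two distinct elements $G\leq G'$ of $\mathcal C$ with no other element of $\mathcal C$ between them. Lemma \ref{lem:start}, applied to $G$ and $G'$, would then contradict the maximality of $\mathcal C$. Hence the inverse of $\Sigma|_{\mathcal C}$ is a continuous increasing path from $P$ to $Q$, and Lemma \ref{lem:gram} turns it into a continuous contraction in $\mathbb H^{k-1}\subseteq\mathbb H^4$.
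\end{proof}

This argument does not show that the motion is piecewise analytic, so we cannot simply quote the results of \cite{CsikosFlowers} and \cite{CsikosSchlafli}. We use instead a smoothed form of the argument with two additional dimensions from \cite{BC} and \cite{CsikosSchlafli}, and apply it only to the short motions of Lemma \ref{lem:start}. The integration by parts is the one familiar from the proof of Slepian's inequality.

\begin{proof}[Proof of Theorem \ref{thm:KP}]
Let $\varphi_1,\dots,\varphi_k\colon\mathbb R\to[0,1]$ be smooth non-increasing functions which vanish for large arguments. Let $\Phi$ be one of the functions
\[
\Phi(v_1,\dots,v_k)=\prod_{i=1}^k\varphi_i(v_i),\qquad
\Phi(v_1,\dots,v_k)=\prod_{i=1}^k\big(1-\varphi_i(v_i)\big)-1 .
\]
In both cases the partial derivatives satisfy $\Phi_{ij}\geq0$ for $i\neq j$. Let $\rho\geq0$ be a smooth function with compact support in $(0,\infty)$. For a configuration $\mathbf z$ in $\mathbb H^{n+2}$, put
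\[
F(\mathbf z)=\int_{\{x\in\mathbb R^{n+2,1}:\,x_0>0\}}\Phi\big(-\ip x{z_1},\dots,-\ip x{z_k}\big)\,\rho'\big(-\ip xx\big)\,dx .
\]
The integrand has compact support, locally uniformly in $\mathbf z$. The function $F$ is continuous and invariant under isometries. Since $k-1\leq n+2$, Lemma \ref{lem:gram} allows us to regard it as a continuous function on $[P,Q]$.

The derivative of $\rho(-\ip xx)$ in the direction of a vector $a$ is $-2\ip xa\rho'(-\ip xx)$. Along a smooth motion $\mathbf z(t)$, integration by parts and the identity $\ip{\dot z_i}{z_i}=0$ therefore give
\[
\frac{d}{dt}F(\mathbf z)=-\sum_i\int\Phi_i\,\ip x{\dot z_i}\,\rho'\,dx
=\frac12\sum_{i,j}\ip{\dot z_i}{z_j}\int\Phi_{ij}\,\rho\,dx
=\frac12\sum_{i<j}\frac{d\ip{z_i}{z_j}}{dt}\int\Phi_{ij}\,\rho\,dx .
\]
Thus $F$ does not decrease along the motions provided by Lemma \ref{lem:start}.

Choose a matrix $G$ maximizing $\Sigma$ on the non-empty compact set $\{G\in[P,Q]:F(G)\geq F(P)\}$. If $G\neq Q$, then its configuration can be moved towards $\mathbf q$. This increases $\Sigma$ without decreasing $F$, which is impossible. Hence $G=Q$, that is, $F(\mathbf q)\geq F(\mathbf p)$.

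It remains to compute $F$ for a configuration $\mathbf z$ lying in $\mathbb H^n$. Write $x=(y,w)\in\mathbb R^{n,1}\times\mathbb R^2$. Then $\ip x{z_i}$ does not depend on $w$, and $\int_{\mathbb R^2}\rho'(\sigma-|w|^2)\,dw=\pi\rho(\sigma)$ for every $\sigma$. Setting $y=s\zeta$ with $s>0$ and $\zeta\in\mathbb H^n$, we obtain
\[
F(\mathbf z)=\pi\int_0^\infty\rho(s^2)\,s^n\int_{\mathbb H^n}\Phi\big(s\cosh d(\zeta,z_1),\dots,s\cosh d(\zeta,z_k)\big)\,d\zeta\,ds .
\]
As $\rho$ tends to the Dirac measure at $1$, the inequality $F(\mathbf q)\geq F(\mathbf p)$ becomes
\[
\int_{\mathbb H^n}\Phi\big(\cosh d(\zeta,q_1),\dots,\cosh d(\zeta,q_k)\big)\,d\zeta\geq
\int_{\mathbb H^n}\Phi\big(\cosh d(\zeta,p_1),\dots,\cosh d(\zeta,p_k)\big)\,d\zeta .
\]
Finally, let $\varphi_i$ decrease to the indicator function of $(-\infty,\cosh r_i]$. By dominated convergence, the first choice of $\Phi$ yields \eqref{intersection}, and the second yields \eqref{union}.
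\end{proof}

\end{document}
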